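# Optimal estimation of the radiative decay time from censored single-photon emission data

Claude

*Autonomous unpublished manuscript*

**Abstract**
The arrival time of a fluorescence photon is the sum of a non-radiative delay of mean $\tau_N$ and a radiative delay of mean $\tau_R$. We determine how accurately $\tau_R$ can be estimated from the earliest $r$ of $n$ arrivals when both times are unknown. The answer is governed by $m=n\tau_N/\tau_R$. We prove that the single-exponential estimator recently proposed for this task is consistent only for $r\gg m$ and efficient only for $r\gg m^2$. We then construct a non-iterative estimator that asymptotically attains the Cramér–Rao bound as soon as $r\gg\sqrt m$, provided the two times stay separated. Below this threshold, no estimator is locally uniformly consistent. We also obtain matching finite-sample upper and lower bounds on the error for every censoring level and every ratio $0\le\tau_N/\tau_R\le1$.

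**Keywords** Single-photon emission · Radiative decay time · Hypoexponential distribution · Type II censoring · Minimax estimation

## 1 Introduction

The radiative decay time limits the repetition rate of a single-photon source and is the measured quantity in lifetime imaging and sensing. In a solid-state emitter, such as the nitrogen-vacancy (NV⁻) center in diamond, emission is preceded by a fast non-radiative relaxation. The arrival time then follows a hypoexponential distribution [1].

Czerwinski et al. [2] proposed to avoid the coupled likelihood equations of this model by neglecting $\tau_N$. They applied the classical exponential estimator [3] to complete and Type II censored data, and found empirically that about 30% of an NV⁻ record was needed. They gave no bound on the error caused by the approximation. Estimation for convolutions of exponentials has been examined by simulation [4], and Cramér–Rao lower bounds (CRLBs) for lifetime measurements have been computed in [5, 6]. General censored-data theory gives efficiency of maximum likelihood when the parameters and the observed fraction are fixed [7, 8]. A recent closed-form estimator treats a purely exponential lifetime under informative censoring [9]. To our knowledge, no earlier result is uniform as $\tau_N/\tau_R$ and $r/n$ become small, which is the regime relevant to censored photon records.

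In this paper, we solve the estimation problem of Ref. [2] without neglecting $\tau_N$. Put

$$
\epsilon=\frac{\tau_N}{\tau_R},\qquad m=n\epsilon,\qquad \delta=\frac{\sqrt{r+m}}{r},\qquad \mathcal R=\min\Big\{1,\ \sqrt\delta,\ \frac{\delta}{1-\epsilon}\Big\}. \tag{1}
$$

Theorem 5.1 shows that the best achievable relative error is of order $\mathcal R$, with universal constants. Theorem 5.2 shows that an explicit two-stage estimator attains the CRLB along every sequence of experiments with $\delta\ll(1-\epsilon)^2$. Table 1 compares it with the earlier estimator.

**Table 1** Required number of observed photons, for $r\to\infty$ and $\epsilon$ bounded away from 1. All four conditions are sharp

| Property | Estimator of Ref. [2] | This work |
|---|---|---|
| Consistent | $r\gg m$ | $r\gg\sqrt m$ |
| Attains the CRLB | $r\gg m^2$ | $r\gg\sqrt m$ |

Section 2 collects properties of the distribution, and Sect. 3 determines the information in a censored record. Section 4 introduces the estimators, whose optimality is proved in Sect. 5. Section 6 relates the theory to published NV⁻ results, and Sect. 7 discusses its limits.

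## 2 Hypoexponential distribution

We write $\tau=\tau_R$ and $\sigma=\tau_N$. The model is symmetric in the two times, so we identify the radiative one as the longer: $0\le\sigma\le\tau$. The letters $c,C$ denote positive universal constants that may change between lines, and $\asymp$ denotes equality up to such constants.

**Definition 2.1** An arrival time is hypoexponential if its survival function is

$$
S(t)=\frac{\tau e^{-t/\tau}-\sigma e^{-t/\sigma}}{\tau-\sigma},\qquad t\ge0,
$$

with the cases $\sigma=0$ and $\sigma=\tau$ defined by continuity. We put $F=1-S$, $f=F'$, $h=f/S$ and $H=-\log S$.

It is convenient to use

$$
s=\tau+\sigma,\qquad p=\tau\sigma,\qquad \kappa=\frac{4p}{s^2}\in[\epsilon,4\epsilon],\qquad \omega=\sqrt{1-\kappa}=\frac{1-\epsilon}{1+\epsilon}.
$$

Then $\tau=(s+\sqrt{s^2-4p})/2$, and differentiation gives

$$
F+sF'+pF''=1,\qquad F(0)=pF'(0)=0. \tag{2}
$$

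For $\sigma>0$, introduce the rescaled times $u=st/(2p)=2t/(\kappa s)$ and $z=\omega u$. Then

$$
f=\frac tp\,e^{-u}\,\frac{\sinh z}{z},\qquad \frac1h=\tau+\frac{\tau-\sigma}{e^{2z}-1}=\frac s2+\frac pt\,z\coth z. \tag{3}
$$

**Lemma 2.2** *The function $\sqrt F$ is concave. Moreover, $h\le1/\tau$ and*

$$
\frac s2+\frac pt\le\frac1{h(t)}\le\tau+\frac pt,\qquad \sqrt{2pH(t)}\le t\le2\tau H(t)+\sqrt{2pH(t)}. \tag{4}
$$

*Proof* The case $\sigma=0$ is immediate. For $\sigma>0$, the bounds on $h$ follow from Eq. (3), $z\coth z\ge1$ and $e^{2z}-1\ge2z$. Integrating them gives $t^2/[2(\tau t+p)]\le H\le t^2/(2p)$, and hence the bounds on $t$.

Concavity is equivalent to $f^2-2Ff'\ge0$. This is clear after the mode of $f$, where $f'\le0$. Before the mode, Eq. (2) gives $pf''=-f-sf'\le0$. There $f^2-2Ff'$ starts at zero and has derivative $-2Ff''\ge0$. □

## 3 Single-photon emission

### 3.1 Photon emission as a counting process

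Let $X_1,\dots,X_n$ be independent arrival times. We know $n$ and observe the order statistics $X_{1:n},\dots,X_{r:n}$. Let $N(t)$ count the observed arrivals up to time $t$, and put

$$
Y(t)=\#\{i:X_i\ge t\}\,\mathbf 1\{t\le X_{r:n}\},\qquad d\Lambda=Yh\,dt,\qquad M=N-\Lambda.
$$

We use three standard facts.

First, Rényi's representation [10] provides independent standard exponential variables $\xi_i$ such that, for $j\le r$,

$$
H(X_{j:n})=\sum_{i\le j}\frac{\xi_i}{n-i+1},\qquad \Lambda(X_{j:n})=\Gamma_j:=\sum_{i\le j}\xi_i. \tag{5}
$$

Second, $M$ is a martingale [11]. For deterministic $g$,

$$
\nu(g):=\mathbb E\sum_{i\le r}g(X_{i:n})=\mathbb E\int g\,d\Lambda,\qquad \mathbb E\Big(\int g\,dM\Big)^2=\nu(g^2). \tag{6}
$$

The measure $\nu$ has mass $r$ and density $nf(t)\,P\{\mathrm{Bin}(n-1,F(t))\le r-1\}$.

Third, if along a sequence of experiments $\int g^2d\Lambda\to1$ in probability and $\nu(g^4)\to0$, then $\int g\,dM\Rightarrow\mathcal N(0,1)$. This is a case of Rebolledo's theorem [11, Sect. II.5].

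**Lemma 3.1** *For $r\ge2$, we have $\mathbb E\,|\int g\,d\Lambda-\nu(g)|\le Cr^{1/4}\nu(g^2)^{1/2}$.*

*Proof* Choose $t_0\le\infty$ with $F(t_0)=(r-1)/(n-1)$. A binomial variable with integer mean has that mean as a median [12]. Hence $\nu$ has density at least $nf/2$ on $[0,t_0]$, and $\Sigma_0=\sum_i g(X_i)\mathbf 1\{X_i\le t_0\}$ has variance at most $2\nu(g^2)$.

The number $N_0$ of terms in $\Sigma_0$ satisfies $\mathbb E|N_0-r|\le\sqrt r+1$. The sums $\Sigma_0$ and $\Sigma=\int g\,dN$ differ by $|N_0-r|$ terms, so the Cauchy–Schwarz inequality gives

$$
\mathbb E|\Sigma-\Sigma_0|\le(\sqrt r+1)^{1/2}\,[3\nu(g^2)]^{1/2}.
$$

Finally, $\mathbb E\Sigma=\nu(g)$, and $\Sigma-\int g\,d\Lambda$ has second moment $\nu(g^2)$. The triangle inequality completes the proof. □

### 3.2 Information in a censored record

Assume $\sigma>0$. We use the parameter $\theta=(\log s,\log p)$, which ranges over the half-plane $\Theta=\{s^2\ge4p\}$. Up to a constant, the log-likelihood is

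$$
L(\vartheta)=\sum_{i\le r}\log f_\vartheta(X_{i:n})+(n-r)\log S_\vartheta(X_{r:n})=\int\log h_\vartheta\,dN-\int Yh_\vartheta\,dt. \tag{7}
$$

With $\psi=-\nabla_\theta\log h$, the score is $-\int\psi\,dM$ and the Fisher information is $J=\nu(\psi\psi^\top)$. Define

$$
W=1+t/s,\qquad g_1=\min(1,u)\,W^8,\qquad g_2=[\kappa+(1+u)^{-2}]\,W^8.
$$

**Lemma 3.2** *Every $\theta$-derivative of $\log h$ of order one to four that involves $\theta_j$ is bounded in absolute value by $Cg_j$. Also $|\psi_1-1|\le Cg_2$. For $u\le1$, uniformly in $\kappa$,*

$$
\psi_1=u+O(u^2),\qquad \psi_2=1+O(u). \tag{8}
$$

*Proof* On functions of $(u,\kappa)$ we have $\partial_1=u\partial_u-2\kappa\partial_\kappa$ and $\partial_2=-u\partial_u+\kappa\partial_\kappa$. By Eq. (3),

$$
-\log h=\theta_2-\log t+\log G,\qquad G=u+\Phi\big((1-\kappa)u^2\big),
$$

where $\Phi(y)=\sqrt y\coth\sqrt y=1+\sum_{k\ge1}2y/(y+\pi^2k^2)$. We have $G\ge1$, and every derivative of $\Phi$ is bounded on $[0,\infty)$. Thus the derivatives of $\log G$ of order one to four are $O(u+u^8)$. For $u\le1$, we have $G=1+O(u)$, $\partial_1G=u+O(u^2)$ and $\partial_2G=O(u)$, which proves Eq. (8).

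If $u\le1$ or $\kappa\ge1/2$, then $1+u\le4W$ and $\kappa+(1+u)^{-2}\ge1/4$. The claimed bounds follow in this region.

If $u>1$ and $\kappa<1/2$, write instead

$$
-\log h=\theta_1+\log(1+B),\qquad B=-\frac{1-\omega}2+\frac{\omega}{e^{2\omega u}-1}\ge-\frac12.
$$

The derivatives of $B$ of order one to four are $O(\kappa+u^4e^{-\sqrt2u})=O(\kappa+(1+u)^{-2})$. This gives the bounds in the remaining region. □

Moving $\theta$ within $\Theta$ by a distance at most 3 changes $g_1$, $g_2$ and, by Eq. (4), $h$ by bounded factors. We can therefore use the same envelopes throughout such a neighborhood.

The two information scales of the problem are

$$
I_1=r\min(1,r/m),\qquad I_2=\min(r,m).
$$

They satisfy $1/I_1\asymp\delta^2$ and $\epsilon/I_2\le1/r\le\delta^2$.

**Lemma 3.3** *For fixed integers $j\ge1$ and $a\ge0$,*

$$
\nu(g_1^jW^a)\le C_{j,a}\,r\min(1,r/m)^{j/2},\qquad \nu(g_2^jW^a)\le C_{j,a}\,I_2.
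$$

*Proof* Constants in this proof may depend on the exponents. If $r\le n/2$, Eq. (5) gives $H(X_{r:n})\le2\Gamma_r/n$. Otherwise we use $\nu(H^j)\le n\,j!$. In both cases $\nu(H^j)\le Cr(r/n)^j$. By Eq. (4),

$$
\nu(t^j)\le Cr\big(\tau r/n+\sqrt{pr/n}\big)^j.
$$

It follows that $\nu(W^a)\le Cr$ and, since $u\le t/\sigma$, that $\nu(u^j)\le Cr(r/m+\sqrt{r/m})^j$. The Cauchy–Schwarz inequality gives the first claim.

For $t\le s$ we have $W\le2$, and for $t>s$ we have $(1+u)^{-2}\le\kappa$. Hence

$$
g_2^jW^a\le C\kappa W^{a+8j}+C(1+u)^{-2}.
$$

Now $r\kappa\le4I_2$, while $f\le1/\tau$ gives $\nu((1+u)^{-2})\le\min\{r,\,2np/(s\tau)\}\le2I_2$. □

For $0<\epsilon<1$, the CRLB for the relative variance of an unbiased estimator of $\tau$ is

$$
V=\gamma^\top J^{-1}\gamma,\qquad \gamma=\nabla_\theta\log\tau=\frac{(1+\epsilon,\,-\epsilon)^\top}{1-\epsilon}. \tag{9}
$$

For $\epsilon=0$ we put $V=1/r$, the bound for a pure exponential.

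**Theorem 3.4** *As quadratic forms, $J\asymp\mathrm{diag}(I_1,I_2)$. Consequently $V\asymp\delta^2/(1-\epsilon)^2$. As $r\to\infty$,*

$$
V\sim\frac1r\quad\text{if }m/r\to0,\qquad\quad V\sim\frac{36\,m}{(1-\epsilon)^2r^2}\quad\text{if }m/r\to\infty. \tag{10}
$$

*Proof* The upper bound on $J$ follows from Lemmas 3.2 and 3.3.

For the lower bound, let $u_0=c_0\min(1,\sqrt{r/m})$ with $c_0\le1/2$. For $u\le u_0$, Eq. (4) gives $nF\le n\kappa u^2/2\le r/2$. By Markov's inequality and Eq. (3), on this range

$$
d\nu\ge\tfrac12nf\,dt\ge c\,m\,u\,du.
$$

With $u=u_0w$, Eq. (8) reads $(\psi_1/u_0,\psi_2)=(w,1)+O(c_0)$. The functions $w$ and $1$ are linearly independent in $L^2([0,1],w\,dw)$. Thus, for a sufficiently small universal $c_0$ and every $\alpha\in\mathbb R^2$,

$$
\alpha^\top J\alpha\ge c\,m\,(u_0^4\alpha_1^2+u_0^2\alpha_2^2).
$$

This is the claim when $m\ge r$. When $m<r$, it gives $\alpha^\top J\alpha\ge cm|\alpha|^2$. In addition, $|\alpha_1|\le|\alpha\cdot\psi|+C|\alpha|g_2$, so

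$$
r\alpha_1^2\le2\alpha^\top J\alpha+Cm|\alpha|^2\le C\alpha^\top J\alpha.
$$

This proves the bound on $J$, and Eq. (9) gives the order of $V$.

Suppose $m/r\to0$, so that $\epsilon\le m/r\to0$. The two lemmas give $J_{11}=r+O(m)$ and $J_{12}=O(m)$, and we have shown $J_{22}\asymp m$. Inversion yields

$$
J^{-1}\gamma=r^{-1}\big(1+o(1),\,O(1)\big)^\top, \tag{11}
$$

and hence $rV\to1$.

Suppose $m/r\to\infty$, and put $u_*^2=2r/(n\kappa)\to0$. Under the probability measure $\nu/r$, Eq. (5) shows that $nH/r$ converges in law to a uniform variable $\mathsf U$ on $[0,1]$. Also $u\to0$ in probability by Lemma 3.3, and $nH/r=(u/u_*)^2(1+O(u))$. Thus $(\psi_1/u_*,\psi_2)\Rightarrow(\sqrt{\mathsf U},1)$, with fourth moments bounded by Lemma 3.3. The limiting second-moment matrix has entries $1/2$, $2/3$ and $1$, and the first diagonal entry of its inverse is 18. Therefore $V\sim18/(r\omega^2u_*^2)$, which is the second formula in Eq. (10). □

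## 4 Statistical estimators for Type II censored data

### 4.1 Exponential estimator and its trimmed version

Put $T_j=\sum_{i\le j}X_{i:n}+(n-j)X_{j:n}$, with $T_0=X_{0:n}=0$. For $0\le k<r$, define

$$
\hat\tau_{k,r}=\frac{T_r-T_k}{r-k}. \tag{12}
$$

The estimator of Ref. [2] is $\hat\tau_{0,r}$. For $k\ge1$, Eq. (12) is the classical scale estimator for a doubly censored shifted exponential [13]. We need its behavior under the hypoexponential law.

**Proposition 4.1** *Write $\hat\tau_{k,r}/\tau=(\Gamma_r-\Gamma_k)/(r-k)+b_{k,r}$. Then $b_{k,r}\ge0$, with equality if $\epsilon=0$. For $0<\epsilon<1$ and $m'=m/(1-\epsilon)$,*

$$
\mathbb E\,b_{k,r}\le\frac{m'}{r-k}\Big(1+\frac1{m'}\Big)^{-k}. \tag{13}
$$

*For every $\epsilon\le1$, we have $\mathbb E\,b_{0,r}\le m/r$, with equality when $r=n$. With probability at least $1-8/r$,*

$$
b_{0,r}\ge\tfrac16\min\big(m/r,\sqrt{m/r}\big). \tag{14}
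$$

*Proof* The case $\sigma=0$ is Eq. (5). Otherwise, Eq. (5) and the identity $S=\tau f+e^{-t/\sigma}$ give

$$
(r-k)\,b_{k,r}=\int_{X_{k:n}}^{X_{r:n}}Y\Big(\frac1\tau-h\Big)dt,\qquad \frac1\tau-h=\frac{e^{-t/\sigma}}{\tau S}.
$$

For $\epsilon<1$ we have $S=e^{-t/\tau}(1-\epsilon e^{-2z})/(1-\epsilon)$, so

$$
\int_t^\infty\Big(\frac1\tau-h\Big)=-\log(1-\epsilon e^{-2z})\le\frac{\epsilon e^{-2z}}{1-\epsilon}.
$$

At $t=X_{k:n}$ we have $2z=nt/(m'\tau)\ge nH/m'\ge\Gamma_k/m'$. Since $Y\le n$, it follows that $(r-k)b_{k,r}\le m'e^{-\Gamma_k/m'}$. Taking expectations proves Eq. (13). The statement about $\mathbb E\,b_{0,r}$ follows from $\mathbb EY\le nS$, with equality when $r=n$.

For Eq. (14), let $j=\lceil r/2\rceil$. Since $Y\ge n/2$ up to $X_{j:n}$,

$$
r\,b_{0,r}\ge\frac m2\big(1-e^{-X_{j:n}/\sigma}\big)\ge\frac m4\min\Big(1,\sqrt{2\Gamma_j/m}\Big),
$$

by Eqs. (4) and (5). Chebyshev's inequality gives $P(\Gamma_j<r/4)\le8/r$. □

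Let $r\to\infty$. Proposition 4.1 shows that $\hat\tau_{0,r}/\tau\to1$ in probability if and only if $m=o(r)$. It also shows that $\sqrt r(\hat\tau_{0,r}/\tau-1)\Rightarrow\mathcal N(0,1)$ if and only if $m=o(\sqrt r)$. Together with Eq. (10), this proves the entries for Ref. [2] in Table 1. In particular, the condition $\tau_N\ll\tau_R$ alone does not justify the exponential approximation.

### 4.2 Method of moments estimator

Equation (2) is linear in $s$ and $p$. We integrate it against test functions that vanish at the censoring point, in the spirit of Stein's method of moments [14]. Let $\ell=\min(r,\lfloor n/2\rfloor)$, $Z=X_{\ell:n}$ and

$$
\hat v_j=\frac1{\ell-1}\sum_{i<\ell}\Big(1-\frac{X_{i:n}}Z\Big)^j,\qquad j=1,2,3.
$$

Solve the linear system

$$
\hat v_1\hat x+\hat y=\frac{n/\ell-\hat v_2}2,\qquad \hat v_2\hat x+2\hat v_1\hat y=\frac{n/\ell-\hat v_3}3, \tag{15}
$$

and set

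$$
\hat s=Z\hat x,\qquad \hat p=Z^2\hat y,\qquad \hat\tau_{\rm ME}=\tfrac12\Big(\hat s+\sqrt{(\hat s^2-4\hat p)_+}\Big).
$$

If $\ell<2$ or the system is singular, set all three quantities to zero.

**Proposition 4.2** *Let $A\ge1$ and $A\delta\le1/180$. With probability at least $1-8e^{-A^2/16}$,*

$$
|\hat s-s|\le CA\delta\,\tau,\qquad |\hat p-p|\le\frac{CA}{\sqrt r}\Big(p+\frac{\tau^2r}n\Big). \tag{16}
$$

*Proof* Given $Z$, the first $\ell-1$ arrivals are an ordered independent sample from the density $f/U$ on $[0,Z]$, where $U=F(Z)$. Let $v_j=\mathbb E[\hat v_j\mid Z]$, $x=s/Z$ and $y=p/Z^2$. Multiply Eq. (2) by $Z-t$ and by $(Z-t)^2$, and integrate by parts over $[0,Z]$. This gives the exact identities

$$
v_1x+y=\frac{1/U-v_2}2,\qquad v_2x+2v_1y=\frac{1/U-v_3}3. \tag{17}
$$

The key point is that this system is well conditioned for all parameters and all $Z$. We show this by the crossing argument behind Berwald's inequality [15].

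Let $q(w)=\sqrt{F(Z(1-w))/U}$ on $[0,1]$, extended by zero for $w>1$. Then $v_1=\int q^2\,dw$ and $v_2=\int2wq^2\,dw$. By Lemma 2.2, $q$ is concave on $[0,1]$. Hence $q\ge1-w$ there, and $v_1\ge1/3$.

The function $q_0=(1-w/(3v_1))_+$ also satisfies $\int q_0^2\,dw=v_1$. The difference $q-q_0$ is concave on $[0,1]$, vanishes at zero, and is non-positive for $w\ge1$. It is therefore non-negative up to some point $w_*$ and non-positive afterwards. Thus $\int(w-w_*)(q^2-q_0^2)\,dw\le0$, which gives $v_2\le\int2wq_0^2\,dw=\frac32v_1^2$. The determinant of Eq. (17) consequently satisfies

$$
2v_1^2-v_2\ge v_1^2/2\ge1/18.
$$

Put $\eta=A/\sqrt r\le1/180$, and note that $\ell-1\ge r/4$. Hoeffding's inequality gives $P(|\hat v_j-v_j|>\eta)\le2e^{-2(\ell-1)\eta^2}$. Since $U$ is the $\ell$-th of $n$ uniform order statistics, the binomial Chernoff bounds give $P(|nU/\ell-1|>\eta)\le2e^{-\ell\eta^2/4}$. With the stated probability, none of these four deviations occurs.

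On that event, the determinant of Eq. (15) is at least $1/18-5\eta\ge1/36$, and $|n/\ell-1/U|\le\eta/U$. Equation (17) gives $0\le x,y\le3/(2U)$. Subtracting the two systems therefore yields

$$
|\hat x-x|+|\hat y-y|\le C\eta/U.
$$

Finally, $U\le3/4$ implies $H(Z)\le2U$, so $Z\le4\tau U+2\sqrt{pU}$ by Eq. (4). Multiplying the last display by $Z$ and by $Z^2$, and using $U\asymp r/n$, proves Eq. (16). □

### 4.3 Two-stage estimator

To obtain the optimal constant, we compute $\hat m=n\hat p/\hat s^2$ and define $\hat\tau_*$ as follows.

- If $\hat m\le r^{0.7}$, set $\hat\tau_*=\hat\tau_{k,r}$ with $k=\lfloor r^{0.8}\rfloor$.
- Otherwise, take one Newton step from $\hat\theta=(\log\hat s,\log\hat p)$,
$$
\tilde\theta=\hat\theta-[\nabla^2L(\hat\theta)]^{-1}\nabla L(\hat\theta),
$$
and let $\hat\tau_*$ be the value $\tilde\tau$ of $\tau$ at $\tilde\theta$.

If an expression is undefined, or a parameter lies outside $\Theta$, use $\hat\tau_{\rm ME}$. Given the ordered data, the procedure needs $O(r)$ operations. The one-step correction is a classical device of Le Cam [16, Sect. 5.7]. Its usual proof does not apply here, because the normalized information $J/r$ can degenerate in either coordinate.

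## 5 Optimal estimation of the radiative decay time

The first theorem covers all censoring levels and both endpoints $\tau_N=0$ and $\tau_N=\tau_R$.

**Theorem 5.1** *Let $1\le r\le n$ and $0\le\sigma\le\tau$, and let $\mathcal R$ be given by Eq. (1).*

*(a) If $A\ge1$ and $A\delta\le1/180$, then*

$$
P\big(|\hat\tau_{\rm ME}/\tau-1|>CA\mathcal R\big)\le8e^{-A^2/16}.
$$

*(b) There is a universal $c_1\in(0,1]$ with the following property. Put $w=c_1\mathcal R$. Under at least one of the parameter pairs $(\tau,\sigma)$ and $(\tau e^w,\sigma e^{-w})$, any given estimator has relative error at least $w/4$ with probability at least $3/8$.*

*Proof* (a) On the event in Proposition 4.2,

$$
|\hat s^2-4\hat p-(\tau-\sigma)^2|\le CA\delta\,\tau^2. \tag{18}
$$

Apply the inequality $|\sqrt{a_+}-d|\le\min\{\sqrt{|a-d^2|},\,|a-d^2|/d\}$ with $a=\hat s^2-4\hat p$ and $d=\tau-\sigma$. Combining this with Eq. (16) and $\delta\le\mathcal R$ proves the claim.

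(b) We use Le Cam's two-point method [17]. The two pairs have the same product $p$, and their sums differ by

$$
s'-s=\tau\big[(1-\epsilon)(e^w-1)+\epsilon(e^w+e^{-w}-2)\big]\le2\tau\big[(1-\epsilon)w+w^2\big]\le4c_1\delta\tau.
$$

Thus $0\le\log(s'/s)\le\min(1,4c_1\delta)$.

Let $\zeta$ be the logarithm of the second hazard divided by the first. It is bounded by Eq. (4). For $\sigma>0$, Lemma 3.2 also gives $|\zeta|\le Cc_1\delta g_1$. By Eqs. (6) and (7) and Lemma 3.3, the Kullback–Leibler divergence between the two censored experiments is

$$
\nu(e^\zeta-1-\zeta)\le C\nu(\zeta^2)\le Cc_1^2\delta^2I_1\le Cc_1^2.
$$

For $\sigma=0$, the same bound holds because $\zeta=-w$ and $w\le c_1/\sqrt r$.

Choose $c_1$ so that the divergence is at most $1/8$. Pinsker's inequality then bounds the total variation distance by $1/4$. No number has relative error below $w/4$ for both $\tau$ and $\tau e^w$. Hence the two error probabilities sum to at least $3/4$. □

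The value of $\mathcal R$ at the second pair is no larger than at the first, so the two bounds match locally at every parameter value. When $\delta$ is bounded below, $\mathcal R$ is of order one and the trivial estimator zero attains this order.

In particular, locally uniform consistency is possible exactly when $\delta\to0$, that is, when $r\to\infty$ and $r/\sqrt m\to\infty$. For complete data and equal times, the rate is $n^{-1/4}$, an exponent familiar from other models with singular information [18].

**Theorem 5.2** *Along every sequence of $(n,r,\tau,\sigma)$ with $\delta/(1-\epsilon)^2\to0$,*

$$
\frac{\hat\tau_*/\tau-1}{\sqrt V}\Rightarrow\mathcal N(0,1),
$$

*where $V$ is the CRLB of Eq. (9).*

*Proof* The assumption forces $r\to\infty$. We show that the two branches are efficient on overlapping ranges of $m$, and then treat the choice between them.

*Step 1: the trimmed branch.* Suppose $m\le r^{0.72}$. Then $\epsilon\to0$, and Eq. (13) gives $\mathbb E\,b_{k,r}\le C\exp(-cr^{0.08})$ for large $r$. Since $k=o(r)$,

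$$
\hat\tau_{k,r}/\tau-1=(\Gamma_r-r)/r+o_P(r^{-1/2}). \tag{19}
$$

Equation (10) and the central limit theorem give the required limit.

*Step 2: the initial point.* In Steps 2–4, suppose $m\ge r^{0.68}$. Put

$$
D=\mathrm{diag}(\sqrt{I_1},\sqrt{I_2}),\qquad I_0=\min(I_1,I_2),\qquad K=\sqrt{r/I_2},\qquad \rho=K/\sqrt{I_0}.
$$

If $m\ge r$, then $K=1$ and $\rho\le\delta$. If $m<r$, then $\rho K=r/m^{3/2}\le r^{-0.02}$. In both cases $\rho\le\rho K\to0$.

By Eqs. (16) and (18), $\hat\theta\in\Theta$ with probability tending to one, and $|D(\hat\theta-\theta)|=O_P(K)$. It therefore suffices to work, for each fixed $A$, on the convex set

$$
\mathcal B=\{\vartheta\in\Theta:|D(\vartheta-\theta)|\le AK\}.
$$

Its points satisfy $|\vartheta-\theta|\le A\rho\to0$.

*Step 3: the Hessian.* With $\psi$ and its derivatives evaluated at $\vartheta$, Eq. (7) gives

$$
-\partial_i\partial_jL(\vartheta)=\int\psi_i\psi_j\,Yh_\vartheta\,dt+\int\partial_i\psi_j\,Y(h_\theta-h_\vartheta)\,dt+\int\partial_i\psi_j\,dM.
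$$

Let $\hat J=\int\psi\psi^\top d\Lambda$, evaluated at the true parameter. We bound the three terms uniformly on $\mathcal B$, using Lemmas 3.2 and 3.3.

- By the mean value theorem, the first term differs from $\hat J_{ij}$ by at most $CA\rho\int g_ig_jW^8d\Lambda=O_P(\rho\sqrt{I_iI_j})$.
- We have $|h_\vartheta/h_\theta-1|\le CAK(g_1/\sqrt{I_1}+g_2/\sqrt{I_2})$. The Cauchy–Schwarz inequality shows that the second term is $O_P(K\sqrt{I_j})$.
- For the third term, enclose $\mathcal B$ in a square of side 2 contained in $\Theta$. In coordinates along its sides, any smooth function $\Xi$ satisfies $\sup|\Xi|\le C\iint(|\Xi|+|\Xi_x|+|\Xi_y|+|\Xi_{xy}|)$. For $\Xi=\int\partial_i\psi_j\,dM$, each of the four integrands has expectation at most $C\sqrt{I_j}$ by Eq. (6). The third term is therefore $O_P(\sqrt{I_j})$.

Since $1\le K\le\rho\sqrt{I_i}$, we conclude that

$$
\sup_{\vartheta\in\mathcal B}\big\|D^{-1}\big(\nabla^2L(\vartheta)+\hat J\big)D^{-1}\big\|=O_P(\rho). \tag{20}
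$$

Lemma 3.3 also gives $\nu(|D^{-1}\psi|^4)\le C/I_2$. Hence, by Lemma 3.1,

$$
\|D^{-1}(\hat J-J)D^{-1}\|=O_P(r^{1/4}I_2^{-1/2})=o_P(1). \tag{21}
$$

*Step 4: the Newton branch.* Let $Q=-\nabla^2L(\hat\theta)$, and let $\bar Q$ be the average of $-\nabla^2L$ over the segment from $\theta$ to $\hat\theta$. Then

$$
\tilde\theta-\theta=Q^{-1}\nabla L(\theta)+Q^{-1}(Q-\bar Q)(\hat\theta-\theta).
$$

By Theorem 3.4, $D^{-1}JD^{-1}$ and its inverse are bounded, and $D^{-1}\nabla L(\theta)=O_P(1)$. Equations (20) and (21) therefore give

$$
D(\tilde\theta-\theta)=DJ^{-1}\nabla L(\theta)+o_P(1)+O_P(\rho K), \tag{22}
$$

and the last term is also $o_P(1)$.

To pass from $\theta$ to $\tau$, write $\log\tau=\theta_1+\chi(\log\kappa)$, where $\chi(l)=\log[(1+\sqrt{1-e^l})/2]$. Here $\log\kappa$ is affine in $\theta$, and $\chi''=-\kappa/(4\omega^3)$. Equation (22) gives $\log(\tilde\kappa/\kappa)=O_P(I_0^{-1/2})$. Since $\kappa/I_0\le C\delta^2$, we get $\tilde\kappa-\kappa=O_P(\delta)=o_P(\omega^2)$.

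Thus $\tilde\theta\in\Theta$ with probability tending to one, and the second-order Taylor remainder of $\log\tilde\tau$ is $O_P(\delta^2/\omega^3)=o_P(\sqrt V)$. Using $|D^{-1}\gamma|\asymp\sqrt V$, we obtain

$$
\log(\tilde\tau/\tau)=-\int\phi\,dM+o_P(\sqrt V),\qquad \phi=\gamma^\top J^{-1}\psi. \tag{23}
$$

The function $\phi/\sqrt V$ is a linear combination of the components of $D^{-1}\psi$ with bounded coefficients. Therefore $\int\phi^2d\Lambda/V\to1$ in probability by Eq. (21), and $\nu(\phi^4)/V^2\le C/I_2\to0$. Rebolledo's theorem gives the normal limit. Since $V\to0$, the same expansion and limit hold for $\tilde\tau/\tau-1$.

*Step 5: the choice of branch.* Equation (16) implies

$$
\hat m=(1+o_P(1))\,\frac m{(1+\epsilon)^2}+O_P(\sqrt r).
$$

By passing to subsequences, we may assume that $m$ stays in one of three ranges. If $m\le r^{0.68}$, the trimmed branch is selected with probability tending to one. If $m\ge r^{0.72}$, the same is true of the Newton branch.

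In the intermediate range, both Eqs. (19) and (23) apply. Equation (11) and Lemma 3.2 give $r\phi=1+o(1)+O(g_2)$, so $\nu((\phi-1/r)^2)=o(1/r)$. Since $-\int dM=\Gamma_r-r$, the relative errors of both branches equal $(\Gamma_r-r)/r+o_P(r^{-1/2})$. The choice between them does not affect the limit. □

When $\epsilon$ stays away from 1, the hypothesis of Theorem 5.2 is simply $\delta\to0$. Thus $\hat\tau_*$ is efficient whenever locally uniform consistency is possible at all. For $r\gg m$, its asymptotic variance is $\tau^2/r$, the same as if there were no non-radiative delay.

## 6 Consequences for NV⁻ centers in diamond

We have not analyzed the raw data. The numbers in this section follow by arithmetic from published values.

For the lower pumping power, Ref. [1] reports $\tau_R=7.17(14)$ ns and $\tau_N=112(13)$ ps. With the $n=17{,}900$ observations used in Ref. [2], this gives $m\approx280$. Since $m^2>n$, even the complete record lies outside the range in which the exponential estimator is efficient. Under the model, its complete-data bias is exactly $\tau_N$, about twice its nominal standard error of 0.054 ns.

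The trimmed estimator can be recovered from Table 1 of Ref. [2] through the identity

$$
\hat\tau_{k,r}=\frac{r\,\hat\tau_{0,r}-k\,\hat\tau_{0,k}}{r-k}.
$$

We take the tabulated level $k/n=0.05$, for which the damping factor $(1+1/m')^{-k}$ in Eq. (13) is about 0.04.

**Table 2** Published and trimmed estimates. The uncertainties in the last column are $\hat\tau_{k,r}/\sqrt{r-k}$

| Ratio $r/n$ | Ref. [2] (ns) | Trimmed (ns) |
|---|---|---|
| 1 | 7.21(6) | 7.17(5) |
| 0.8 | 7.60(6) | 7.57(7) |
| 0.6 | 7.46(7) | 7.41(7) |
| 0.4 | 7.30(9) | 7.20(9) |
| 0.2 | 7.42(12) | 7.22(14) |
| 0.1 | 7.62(17) | 7.22(24) |

Trimming removes the upward drift at $r/n=0.2$ and $0.1$, and both estimates then lie in the reference interval $[7.03,7.31]$ ns. This suggests that the reported 30% threshold reflects the bias of the estimator.

The comparison is only an illustration. The published drift is smaller than a delay of 112 ps would produce, although the untrimmed values depend on the choice of time origin. The excess at $r/n=0.6$ and $0.8$ persists and is not explained by the two-step model. Reference [2] attributes such irregularities to the pump laser.

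## 7 Discussion and conclusions

We have determined the order of the best achievable error for the radiative decay time at every censoring level and every ratio of the two decay times. The single-exponential approximation needs $r\gg m^2$ observed photons to be efficient. For separated decay times, a two-by-two linear system followed by one explicit correction lowers this requirement to $r\gg\sqrt m$, and Theorem 5.1 rules out any further reduction. For a fixed ratio $0<\tau_N/\tau_R<1$, any number of early arrivals growing faster than $\sqrt n$ suffices, whereas the exponential estimator is inconsistent even with complete data.

The results have limitations. The finite-sample constants are conservative, and the exponents 0.7 and 0.8 were chosen for the proof. Theorem 5.2 concerns the limiting distribution, and we have not assessed performance at moderate sample sizes. The model assumes a known time origin and a known total count $n$. It excludes detector jitter, dead time, dark counts and repeated excitation. Extending the bounds to these effects is a natural next step.

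## References

1. Gieysztor, M., Misiaszek, M., van der Veen, J., Gawlik, W., Jelezko, F., Kolenderski, P.: Interaction of a heralded single photon with nitrogen-vacancy centers in a diamond. Opt. Express **29**, 564–570 (2021); arXiv:1909.05843
2. Czerwinski, A., Czerwinska, K., Cai, X., Ali, A., Kuniyil, H., ur Rahman, A., Al-Kuwari, S., Haddadi, S.: Single-photon emission modeling with statistical estimators for the exponential distribution (2025)
3. Epstein, B., Sobel, M.: Life testing. J. Am. Stat. Assoc. **48**, 486–502 (1953)
4. Andronov, A., Spiridovska, N., Santalova, D.: On a parametric estimation for a convolution of exponential densities. In: Statistical Modeling and Simulation for Experimental Design and Machine Learning Applications, pp. 181–195. Springer (2023)
5. Köllner, M., Wolfrum, J.: How many photons are necessary for fluorescence-lifetime measurements? Chem. Phys. Lett. **200**, 199–204 (1992)
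6. Bouchet, D., Krachmalnicoff, V., Izeddin, I.: Cramér-Rao analysis of lifetime estimations in time-resolved fluorescence microscopy. arXiv:1809.04149
7. Halperin, M.: Maximum likelihood estimation in truncated samples. Ann. Math. Stat. **23**, 226–238 (1952)
8. Bhattacharyya, G.K.: The asymptotics of maximum likelihood and related estimators based on Type II censored data. J. Am. Stat. Assoc. **80**, 398–404 (1985)
9. Mansurov, D.R., Bozorov, S.B., Oltiyev, A.B.: Closed-form estimation of the exponential scale under two-sided informative random censorship. arXiv:2609.12601 (2026)
10. Rényi, A.: On the theory of order statistics. Acta Math. Acad. Sci. Hung. **4**, 191–231 (1953)
11. Andersen, P.K., Borgan, Ø., Gill, R.D., Keiding, N.: Statistical Models Based on Counting Processes. Springer, New York (1993)
12. Kaas, R., Buhrman, J.M.: Mean, median and mode in binomial distributions. Stat. Neerl. **34**, 13–18 (1980)
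13. Sarhan, A.E.: Estimation of the mean and standard deviation by order statistics. Part III. Ann. Math. Stat. **26**, 576–592 (1955)
14. Ebner, B., Fischer, A., Gaunt, R.E., Picker, B., Swan, Y.: Stein's method of moments. arXiv:2305.19031
15. Berwald, L.: Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen. Acta Math. **79**, 17–37 (1947)
16. van der Vaart, A.W.: Asymptotic Statistics. Cambridge University Press, Cambridge (1998)
17. Tsybakov, A.B.: Introduction to Nonparametric Estimation. Springer, New York (2009)
18. Rotnitzky, A., Cox, D.R., Bottai, M., Robins, J.: Likelihood-based inference with singular information matrix. Bernoulli **6**, 243–284 (2000)
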